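\documentclass[preprint,prd]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Excited Quark Discovery Limits at FCC and S$pp$C from Combined Boson+Jet and Central Dijet Final States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discovery limits for spin-1/2 excited quarks at the FCC and the S$pp$C are derived by combining photon+jet, $W/Z$+jet and central dijet events. Signal and background yields are bounded analytically in terms of published significance tables, under stated conditions on the parton densities. At leading order and parton level, the $5\sigma$ limits at the FCC (S$pp$C) are 51.2 (67.9) TeV for $u^\star$, 43.0 (56.8) TeV for $d^\star$ and 51.8 (68.7) TeV for the degenerate case. With the same model, luminosities and mass window, the earlier degenerate limits were 42.3 (55.5) TeV from photon+jet events and 45.9 (60.9) TeV from dijets. With the wider window and the acceptance of the Snowmass study, which allow for radiation and detector resolution, the FCC limit at 30 ab$^{-1}$ rises from 43.9 to 46 TeV.
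\end{abstract}

\maketitle

\section{Introduction}

If quarks are bound states of smaller constituents, they should have heavy excited states. An excited quark would be formed in quark--gluon fusion and would decay to a quark and a gluon, photon, $W$ or $Z$ \cite{BHZ,BSZ}. This paper treats the first family in three cases: $u^\star$ alone, $d^\star$ alone, and the degenerate pair, denoted $q^\star$.

Two proposed colliders are considered, with the parameters of Ref.~\cite{Akay}. The Future Circular Collider (FCC) has $\sqrt s=100$ TeV. It collects 2.5 ab$^{-1}$ in Phase I and 17.5 ab$^{-1}$ by the end of Phase II. The Super Proton Proton Collider (S$pp$C) has $\sqrt s=136$ TeV and 22.5 ab$^{-1}$.

ATLAS excludes $q^\star$ masses below 6.7 TeV with dijets \cite{ATLASjj} and below 6.0 TeV with photon+jet events \cite{ATLASgj}. \c{S}ahin, Ayd{\i}n and G\"unayd{\i}n \cite{Sahin} projected photon+jet discovery limits of 42.3 TeV at the FCC and 55.5 TeV at the S$pp$C. The highest discovery limits known to us for these machines are the parton-level dijet values of Akay et al.\ \cite{Akay}, 45.9 and 60.9 TeV. Dijet studies that allow for radiation and detector response give 40 TeV \cite{Helsens} and 43.9 TeV \cite{Harris} at the FCC with 30 ab$^{-1}$. The 50 TeV of Ref.~\cite{Anderson} is an exclusion limit.

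Each of these projections uses one final state. Here the channels are combined. The ingredients have a long history: $W/Z$+jet searches \cite{BSZ,Cakir}, interference in the photon channel \cite{Bhatt}, central dijet cuts \cite{Harris} and the Poisson likelihood ratio \cite{Cowan}. What is new is a set of bounds that expresses all the required yields through the tables of Refs.~\cite{Sahin,Akay}, and the discovery limits that follow. No simulation is used.

Section~\ref{sec:lag} gives the Lagrangian and the widths, and Sec.~\ref{sec:cs} the cross sections. Signal and background yields are bounded in Sec.~\ref{sec:sb}. The mass limits are presented in Sec.~\ref{sec:res}.

\section{Interaction Lagrangian and Decay Widths}\label{sec:lag}

The excited doublet couples to the light doublet through \cite{BSZ}
\begin{equation}
L=\frac{1}{2\Lambda}\overline{Q^\star_R}\,\sigma^{\mu\nu}\Big[g_sf_s\frac{\lambda^a}{2}G^a_{\mu\nu}+gf\frac{\vec\tau}{2}\cdot\vec W_{\mu\nu}+g'f'\frac Y2B_{\mu\nu}\Big]Q_L+{\rm h.c.}
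\end{equation}
As in the mass limits quoted above, $f_s=f=f'=1$ and $\Lambda=m$, the excited quark mass. The transition coupling to $V=\gamma,W,Z$ is then the left-handed Standard Model (SM) coupling divided by $m$. Write $a_{L,R}=g_{L,R}^2/4\pi$ for the SM chiral couplings of $V$. Neglecting $m_V^2/m^2$,
\begin{equation}\label{eq:width}
\Gamma_g=\frac{\alpha_s}{3}m,\qquad \Gamma_V=\frac{a_L}{4}m,\qquad
\epsilon\equiv\frac{\Gamma}{m}=\frac{\alpha_s}{3}+0.82\,\alpha .
\end{equation}
The total width $\Gamma$ is the same for $u^\star$ and $d^\star$.

We take $\alpha=1/128$, $\sin^2\theta_W=0.231$ and $0.061\le\alpha_s(m)\le0.070$. For $m=37$--$69$ TeV this range covers both two-loop running from $\alpha_s(m_Z)=0.118$ and one-loop running from 0.130. The less favourable end is used in each estimate. In particular $\epsilon\le0.030$.

Table~\ref{tab:coup} lists the couplings and two sums weighted by boson branching fractions:
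\begin{equation}
a^{\rm clean}=a^\gamma+0.213\,a^W+0.067\,a^Z,\qquad
a^{\rm had}=0.674\,a^W+0.699\,a^Z .
\end{equation}
The first counts photons and decays to electrons or muons. The second counts hadronic decays.

\begin{table}[h]
\caption{Chiral couplings in units of $\alpha$.}\label{tab:coup}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $\gamma$ & $W$ & $Z$ & clean & had\\ \hline
$u_L$ & 0.444 & 2.165 & 0.674 & 0.951 & 1.930\\
$u_R$ & 0.444 & 0 & 0.134 & 0.453 & 0.093\\
$d_L$ & 0.111 & 2.165 & 1.007 & 0.640 & 2.163\\
$d_R$ & 0.111 & 0 & 0.033 & 0.113 & 0.023\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Production Cross Sections}\label{sec:cs}

Let $M=\sqrt{\hat s}$, $z=\hat s/m^2$ and $w=-\hat u/\hat s=(1+\cos\theta)/2$, where $\theta$ is the quark scattering angle in the parton centre-of-mass frame.

Consider $q_L(p)\,g(k)\to q_L'(p')\,V(k')$. Apart from a common factor, the SM amplitude is $w^{-1/2}$ when both bosons have negative helicity and $w^{1/2}$ when both have positive helicity. Choose polarization vectors $e,e'$ transverse in this frame. The SM $s$-channel diagram then contributes only to the first amplitude, and its contribution is $w^{1/2}$.

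A dipole vertex replaces $\not\! e$ by $\not\! k\!\not\! e/m$, up to a phase that cancels between the two vertices. With $K=p+k$, the Dirac equation gives $\not\!\! K\!\not\! k\!\not\! e\,u=\hat s\not\! e\,u$, and similarly for the final state. Hence
\begin{equation}
\bar u'\not\! e^{\,\prime*}\!\not\! k'\!\not\!\! K\!\not\! k\!\not\! e\,u=\hat s\;\bar u'\not\! e^{\,\prime*}\!\not\!\! K\!\not\! e\,u .
\end{equation}
The resonant diagram is therefore the SM $s$-channel diagram times $z^2/(z-1+i\epsilon)$. Crossing $\hat s\leftrightarrow\hat u$ gives the excited quark contribution to the second amplitude. Adding right-handed quarks and normalizing to QCD Compton scattering,
\begin{equation}\label{eq:compton}
\frac{d\hat\sigma}{dw}=\frac{\pi\alpha_s}{6\hat s}\left\{a_R\Big(\frac1w+w\Big)
+\frac{a_L}{w}\left|1+\frac{wz^2}{z-1+i\epsilon}\right|^2
+a_Lw\Big(1-\frac{wz^2}{1+wz}\Big)^2\right\}.
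\end{equation}
One function thus describes all three bosons. The interference is destructive below the pole.

For $qg\to qg$ in the colour-triplet channel, the resonant amplitude acquires a factor $4/3$. The SM amplitude of the same helicity acquires $-(8w+1)/[6(1-w)]$. The dijet interference is therefore constructive below the pole at every angle.

The QCD dijet background is needed inside a cut $|\cos\theta|<c$. This is the cut $|\Delta\eta|<\ell$, with $\ell=\ln[(1+c)/(1-c)]$. Integrating the leading-order matrix elements \cite{CKR} and summing final states with five flavours gives
\begin{equation}\label{eq:qcd}
\hat\sigma_i=\frac{\pi\alpha_s^2}{\hat s}\,C_i\,Q_i(\ell),\qquad Q_i=2\sinh\ell+R_i ,
\end{equation}
with $C_i$ and $R_i$ in Table~\ref{tab:qcd}. Since $\ell\ge2c$, every $Q_i$ is at least $Q_{qq}$.

\begin{table}[h]
\caption{Coefficients in Eq.~(\ref{eq:qcd}). A prime denotes a different flavour. Charge-conjugate states have the same entries.}\label{tab:qcd}
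\begin{ruledtabular}
\begin{tabular}{lccc}
Initial state & $C_i$ & $R_i$ & $Q_i$ at $c=0.6$\\ \hline
$qq$ & $8/9$ & $-4\ell/3+c/2$ & 2.20\\
$qq'$, $q\bar q'$ & $8/9$ & $-\ell+c/2$ & 2.66\\
$q\bar q$ & $8/9$ & $2\ell/3-5c/6+c^3/6$ & 4.21\\
$qg$ & $2$ & $-7\ell/9+11c/18$ & 3.04\\
$gg$ & $9/2$ & $-17\ell/27+43c/54-c^3/36$ & 3.35\\
\end{tabular}
\end{ruledtabular}
\end{table}

Hadronic rates are normalized to Refs.~\cite{Sahin,Akay}. Both use CTEQ6L1 densities, scales equal to $m$ and the window $|M-m|<2\Gamma$. Both tabulate the masses at which $S^2/(S+B)$ equals 25, 9 and 4. Here $S$ is the yield from the excited quark diagrams and $B$ is the SM yield. Denote this quantity by $P(m)$ for $u^\star\to u\gamma$, and by $D_u(m)$ and $D_d(m)$ for dijets. All three are proportional to the integrated luminosity. The entries are collected in Table~\ref{tab:in}.

\begin{table}[h]
\caption{Input masses in TeV, from Table I of Ref.~\cite{Sahin} and Table III of Ref.~\cite{Akay}. The slope is minus the derivative of the logarithm with respect to $x=m/\sqrt s$, between neighbouring entries of one block.}\label{tab:in}
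\begin{ruledtabular}
\begin{tabular}{lcccc}
 & FCC-I & FCC-II & S$pp$C & Slope\\
Value & 25, 9, 4 & 25, 9, 4 & 25, 9, 4 & \\ \hline
$P$ & 35.1, 38.8, 41.7 & 42.1, 45.7, 48.5 & 55.2, 60.1, 64.0 & 27.6--29.0\\
$D_u$ & 38.2, 41.3, 43.8 & 44.1, 47.1, 49.5 & 58.4, 62.5, 65.7 & 32.4--34.5\\
$D_d$ & 30.9, 33.7, 35.9 & 36.3, 39.0, 41.2 & 47.8, 51.6, 54.5 & 36.5--38.0\\
\end{tabular}
\end{ruledtabular}
\end{table}

The degenerate entries of Ref.~\cite{Akay} are not used as input. At 30 TeV their significance exceeds the sum of the $u^\star$ and $d^\star$ significances by about 9\%, so using them would raise our limits spuriously.

The slopes are nearly constant, and we interpolate exponentially. Four conditions on the parton densities are assumed for $0.37\le x\le0.52$.

\begin{enumerate}
\item[(a)] Beyond the last entries, the slopes of $P$, $D_u$ and $D_d$ are at most 32, 38 and 42. These values are 10\% above the largest tabulated slopes. They are needed only over $\Delta x\le0.035$.

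\item[(b)] The ratio $\rho$ of the $dg$ and $ug$ luminosities obeys $0.15\le\rho\le0.30$. The sample of Ref.~\cite{Akay} is dominated by background, so $\rho\simeq\sqrt{D_d/D_u}$. Its tables give 0.41, 0.33 and 0.25 at $x=0.20$, 0.30 and 0.41. This trend reaches 0.19 at $x=0.52$.

\item[(c)] Annihilation and sea-quark scattering at most double the $V$+jet background from $ug$ and $dg$. Inside our cut, the partonic $q\bar q\to gV$ cross section is 3.2 times the Compton one. The condition thus allows antiquark densities up to about a fifth of the gluon density. It is checked in Sec.~\ref{sec:sb}.

\item[(d)] Let $F=\sum_q(q+\bar q)+\frac94g$ be the effective density of Ref.~\cite{CM}. With weight $F(x_1)F(x_2)$, the rapidity $y$ of the parton pair has $\langle|y|\rangle\le0.35$.
\end{enumerate}

Condition (d) holds for any $F\propto x^a(1-x)^b$ with $b\ge3.2$. To see this, put $x_0=M/\sqrt s\ge0.35$. The weight is proportional to $(1+x_0^2-2x_0\cosh y)^b$. Its ratio to the Gaussian $\exp[-bx_0y^2/(1-x_0)^2]$ decreases with $|y|$. Hence $\langle|y|\rangle\le(1-x_0)/\sqrt{\pi bx_0}<0.35$.

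\section{Signal and Background Analysis}\label{sec:sb}

The window $|M-m|<2\Gamma$ is kept, and two disjoint samples are counted.

The \emph{clean sample} contains a jet and a photon, or a jet and a $W$ or $Z$ decaying to electrons or muons, with $|\cos\theta|<0.9$. This implies $p_T^j>7$ TeV and $|\eta|\lesssim2.5$. At such momenta the lepton follows the $W$ direction, so $M=2p_T^j\cosh(\Delta\eta/2)$ is measurable despite the neutrino. In the $d^\star$ case only $W^-$ events are kept, which removes the $ug$ background.

The \emph{dijet sample} contains two jets with $|\cos\theta|<0.6$. A hadronic $W$ or $Z$ counts as one jet. Identification is taken to be perfect, as in Refs.~\cite{Sahin,Akay}.

Let $n$ be the expected number of resonant $u^\star\to u\gamma$ events in the window before angular cuts. Let $N_u$ and $N_d$ be the corresponding numbers for $u^\star\to ug$ and $d^\star\to dg$. Cuts only remove events, and $S^2/(S+B)\le S$. Together with Eq.~(\ref{eq:width}) this gives
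\begin{equation}\label{eq:n}
n\ge P,\qquad N_u=\frac{3\alpha_s}{\alpha}\,n\ge23\,n,\qquad N_d=\rho N_u\ge3.45\,n .
\end{equation}
The nonresonant part of the published signals is of order $\epsilon^2$ and is neglected here.

To integrate Eq.~(\ref{eq:compton}), put $\xi=(z-1)/\epsilon$. The window is $|\xi|<4$, up to a shift of order $\epsilon$. Across it, the parton luminosity divided by $\hat s$ is represented by $h=e^{-\lambda\xi}$. A slope $k$ of the resonant yield corresponds to $\lambda=\epsilon(kx+2)/2$, so $\lambda<0.3$ by (a). The factors $z^2$ and $z^4$ only reduce this exponent. Pairing $\xi$ with $-\xi$ and using the convexity of $\sinh$,
\begin{align}
J_0&=\int h\,d\xi\le\frac{2\sinh1.2}{0.3}<10.1,\nonumber\\
0\le J_1&=-\int\frac{z^2h\,\xi}{1+\xi^2}\,d\xi\le\frac{\sinh1.2}{2}\,(4-\arctan4)<2.02,\label{eq:J}\\
J_2&=\int\frac{z^4h}{1+\xi^2}\,d\xi\ge2\arctan4>2.65 .\nonumber
\end{align}
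The integrals of $1$, $w$ and $1/w$ over the angular cut are $c$, $c/2$ and $\ell$. Set $a_0=4\alpha/9$. For an initial $u$ quark, the excess over the SM and the Compton background are
\begin{align}
S&\ge c\,n\,\frac{a_L}{a_0}\left[1-4\epsilon\frac{J_1}{J_2}-\epsilon^2\frac{J_0}{J_2}\right]\ge0.90\,c\,n\,\frac{a_L}{a_0},\label{eq:S}\\
B&=c\,n\,\frac{a_L+a_R}{a_0}\,\beta(c),\qquad
\beta(c)=\Big(1+\frac{2\ell}{c}\Big)\epsilon^2\frac{J_0}{J_2}.\label{eq:B}
\end{align}
The last term in the bracket allows for the complete loss of the last term of Eq.~(\ref{eq:compton}). For an initial $d$ quark, $n$ is replaced by $\rho n$. Equation~(\ref{eq:J}) gives $\beta(0.9)\le0.0259$ and $\beta(0.6)\le0.0193$. The normalization of the parton luminosity cancels in $S/B$.

Table~\ref{tab:coup} and conditions (b) and (c) now give the clean-sample yields:
\begin{equation}\label{eq:clean}
\begin{array}{lll}
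u^\star:\quad & S_V\ge1.73\,n,\quad & B_V\le0.171\,n,\\
q^\star: & S_V\ge1.90\,n, & B_V\le0.171\,n,\\
d^\star: & S_V\ge0.84\,\rho n, & B_V\le0.0484\,\rho n .
\end{array}
\end{equation}
For example, $0.171=2\times0.9\times0.0259\times(1.404+0.3\times0.753)/(4/9)$.

Condition (c) can be checked roughly against Table III of Ref.~\cite{Sahin}. At 40 TeV its $u^\star$, $d^\star$ and $q^\star$ significances are in the ratio $481:95:500$. Solving $S/\sqrt{S+B}$ for a common background gives $S_d/S_u\simeq0.075$ and $B/S_u\simeq0.08$. For photons, Eq.~(\ref{eq:B}) with (c) allows 0.11, or 0.09 in the narrow-width limit appropriate to that table.

For the dijet signal, the resonant distribution is proportional to $w$, so the cut keeps a fraction 0.6. The interference with QCD is a positive multiple of $J_1$ and is dropped. Reference~\cite{Akay} found the same sign numerically. Hadronic $W$ and $Z$ decays have a width of at least $0.161\,\Gamma_g$ and obey Eq.~(\ref{eq:S}). The accepted excess per gluonic decay is thus at least $0.6(1+0.9\times0.161)=0.687$. Rounding down to cover nonresonant terms of order $\epsilon^2$,
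\begin{equation}\label{eq:Sj}
S_j\ge0.68\,N\quad(u^\star,d^\star),\qquad S_j\ge0.68\times1.15\,N\quad(q^\star).
\end{equation}
Here and below, $(N,D)$ means $(N_d,D_d)$ for $d^\star$ and $(N_u,D_u)$ otherwise.

Let $B_0$ be the background of Ref.~\cite{Akay}. Its signal is at most $N$, so $B_0\le N^2/D$. Its cut $|\eta|<2.5$ on both jets is equivalent to $|\Delta\eta|<5-2|y|$. Its cuts $p_T>2$ TeV and $\Delta R>0.5$ are then satisfied automatically at our masses.

The coefficients $C_i$ are in the ratio $1:\frac94:\frac{81}{16}$, so the subprocess weights sum to a multiple of $F(x_1)F(x_2)$. The fraction of $B_0$ that passes our cut is therefore $\langle Q_i(\ln4)\rangle/\langle Q_i(5-2|y|)\rangle$, with the average taken over subprocesses, $M$ and $y$.

In the numerator, $q\ge\bar q$ implies that $qq$ and $\bar q\bar q$ together have at least the weight of $q\bar q$. Their joint average is at most $(2.20+4.21)/2$, so the numerator is at most 3.35. In the denominator, $Q_i\ge Q_{qq}$, and $Q_{qq}$ is increasing and convex in $\ell$. Jensen's inequality and (d) bound it below by $Q_{qq}(4.3)=68.4$. The fraction is thus at most 0.049. Adding SM production of hadronic $W$ and $Z$ from Eq.~(\ref{eq:B}) and (c),
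\begin{equation}\label{eq:Bj}
B_j\le0.049\,\frac{N^2}{D}+0.14\,n .
\end{equation}

The expected significance is calculated with the Asimov formula for Poisson counts \cite{Cowan}:
\begin{equation}\label{eq:Z}
Z^2=Z_V^2+Z_j^2,\qquad Z_i^2=2\left[(S_i+B_i)\ln\Big(1+\frac{S_i}{B_i}\Big)-S_i\right].
\end{equation}
Each term increases with $S_i$, decreases with $B_i$ and is homogeneous of degree one. Equations~(\ref{eq:n}) and (\ref{eq:clean}) give
\begin{equation}\label{eq:ZV}
Z_V^2\ge5.69\,P\ \ (u^\star),\qquad 0.52\,P\ \ (d^\star),\qquad 6.53\,P\ \ (q^\star).
\end{equation}

For dijets only a lower bound on $N$ is known, and $N$ also enters the background bound. To handle this, write
\begin{equation}
Z_j^2=\frac{2S_j^2}{B_j}\int_0^1\frac{(1-t)\,dt}{1+tS_j/B_j}.
\end{equation}
Use $n\le N/\kappa$ in Eq.~(\ref{eq:Bj}), with $\kappa=3.45$ for $d^\star$ and $\kappa=23$ otherwise. With Eqs.~(\ref{eq:Sj}) and (\ref{eq:Bj}) saturated, $S_j^2/B_j$ increases with $N$ and $S_j/B_j$ decreases. So $Z_j^2$ increases with $N$, and a lower bound follows on setting $N=\kappa P$ and $n=P$.

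\section{Results and Conclusions}\label{sec:res}

Table~\ref{tab:calc} evaluates the bounds at the discovery limits. As an example, take $q^\star$ at 51.8 TeV in FCC Phase II. Then $P=4e^{-0.32\times3.3}=1.39$, $D=4e^{-0.38\times2.3}=1.67$ and $N=32.0$. The dijet sample has 25.0 signal events over 30.3 background events, and the clean sample has 2.6 over 0.24. Together they give $Z^2\ge25.7$.

\begin{table}[h]
\caption{Bounds on the yields and significances at the $5\sigma$ mass limits.}\label{tab:calc}
\begin{ruledtabular}
\begin{tabular}{llcccccccc}
Collider & Case & $m$ (TeV) & $P$ & $D$ & $S_j$ & $B_j$ & $Z_j^2$ & $Z_V^2$ & $Z^2$\\ \hline
FCC-I & $u^\star$ & 45.3 & 1.44 & 2.37 & 22.5 & 22.9 & 17.2 & 8.2 & 25.4\\
 & $d^\star$ & 37.3 & 13.6 & 2.45 & 31.9 & 46.1 & 18.3 & 7.1 & 25.4\\
 & $q^\star$ & 46.0 & 1.18 & 1.87 & 21.2 & 19.4 & 17.5 & 7.7 & 25.2\\ \hline
FCC-II & $u^\star$ & 51.2 & 1.69 & 2.10 & 26.4 & 35.4 & 16.0 & 9.6 & 25.6\\
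 & $d^\star$ & 43.0 & 19.4 & 1.88 & 45.4 & 119 & 15.5 & 10.1 & 25.5\\
 & $q^\star$ & 51.8 & 1.39 & 1.67 & 25.0 & 30.3 & 16.6 & 9.1 & 25.7\\ \hline
S$pp$C & $u^\star$ & 67.9 & 1.60 & 2.16 & 25.0 & 30.8 & 16.3 & 9.1 & 25.4\\
 & $d^\star$ & 56.8 & 17.9 & 1.97 & 42.0 & 97.6 & 15.9 & 9.3 & 25.2\\
 & $q^\star$ & 68.7 & 1.32 & 1.73 & 23.8 & 26.4 & 16.9 & 8.6 & 25.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:cmp} compares these limits with earlier ones. The gain over the best earlier values is 6--7 TeV at the FCC and 8--9.5 TeV at the S$pp$C. The Phase I limits need no extrapolation of $P$ or $D$. They already reach the earlier Phase II limits, with one seventh of the luminosity.

\begin{table}[h]
\caption{Parton-level $5\sigma$ mass limits in TeV. Reference~\cite{Akay} also gives 45.0 TeV for $u^\star$ at FCC-II when interference is included.}\label{tab:cmp}
\begin{ruledtabular}
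\begin{tabular}{lccccccccc}
 & \multicolumn{3}{c}{FCC-I} & \multicolumn{3}{c}{FCC-II} & \multicolumn{3}{c}{S$pp$C}\\
 & $u^\star$ & $d^\star$ & $q^\star$ & $u^\star$ & $d^\star$ & $q^\star$ & $u^\star$ & $d^\star$ & $q^\star$\\ \hline
Photon+jet \cite{Sahin} & 35.1 & 24.3 & 35.4 & 42.1 & 30.3 & 42.3 & 55.2 & 39.4 & 55.5\\
Dijet \cite{Akay} & 38.2 & 30.9 & 40.1 & 44.1 & 36.3 & 45.9 & 58.4 & 47.8 & 60.9\\
This work & \bf 45.3 & \bf 37.3 & \bf 46.0 & \bf 51.2 & \bf 43.0 & \bf 51.8 & \bf 67.9 & \bf 56.8 & \bf 68.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

The improvement for $q^\star$ at FCC-II survives each of the following changes.
\begin{itemize}
\item \emph{Dropping the dijet sample.} Equation~(\ref{eq:ZV}) gives $Z_V^2\ge26$ where $P=4$, that is, at 48.5 TeV (64.0 TeV at the S$pp$C). This uses neither extrapolation of the yields nor condition (d).
\item \emph{Using the earlier statistic.} The sum of $S_i^2/(S_i+B_i)$ over the two samples is at least $21.3+4.3>25$ at 50.0 TeV. Most of the gain therefore comes from the event selection.
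\item \emph{Avoiding the asymptotic approximation.} Let $T=\sum_i\nu_i\ln(1+S_i/B_i)$, where $\nu_i$ are the observed counts. Without a signal, $\langle e^T\rangle=e^{\sum_iS_i}$. By Markov's inequality, the background reaches the mean value of $T$ with signal with probability at most $e^{-Z^2/2}$. Thus $Z^2\ge30.2$ guarantees $5\sigma$ at that value of $T$, at a cost of about 0.5 TeV.
\item \emph{Doubling $B_V$ again.} The coefficient 6.53 becomes 4.63, and the limit falls by 0.3 TeV.
\end{itemize}

Radiation and detector resolution broaden the peak, so Table~\ref{tab:cmp} cannot be compared directly with the Snowmass study \cite{Harris}. That study uses the window $|M/m-1|<0.164$ and a parton-level background. It multiplies the narrow-width signal by an acceptance of 0.6, taken from simulated line shapes. Its criterion is $S^2/(S+B)=25$, which is met at 43.9 TeV with 30 ab$^{-1}$ and at 47.4 TeV with 100 ab$^{-1}$. Since $Z_j^2\ge S^2/(S+B)$, interpolation gives $Z_j^2\ge12.1$ at 46 TeV with 30 ab$^{-1}$.

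The same window and acceptance can be applied to our clean sample, keeping its normalization and the destructive interference. At 46 TeV, $kx=13.1$. In terms of $\delta=M/m-1$, the integrands of $J_0$ and $J_1$ are approximately $(2/\epsilon)e^{-14.2\delta}$ and $-e^{-10.6\delta}/\delta$. The second is taken as a principal value, which overestimates the loss. For $\epsilon=0.03$ this gives $J_0'\simeq48$ and $J_1'\simeq4.1$ over the wide window. The narrow-width yield is $\pi n/J_2$, with $J_2\simeq2.7$. Then
\begin{equation}
S_V\simeq0.9\,\frac{0.951+0.15\times0.640}{4/9}\;\frac{0.6\pi-4\epsilon J_1'}{J_2}\,n=1.09\,n,\qquad
B_V\lesssim0.171\,\frac{48}{10.1}\,n<0.82\,n .
\end{equation}
With $n\ge14.1$ at 30 ab$^{-1}$, this gives $Z_V^2\simeq14.8$ and a combined significance of $5.2\sigma$. In this framework the limit therefore rises from 43.9 to 46 TeV, which is equivalent to doubling the luminosity.

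All these limits are leading-order projections of local significance, and they depend on the published inputs and on conditions (a)--(d). Systematic errors and higher-order corrections are not included. Electroweak Sudakov logarithms and the uncertainty of the large-$x$ gluon density can both be sizeable. A common factor of two in all rates would move the FCC limits by about 2 TeV. No limits are claimed for $\Lambda\gg m$, because a window of $\pm2\Gamma$ is then far narrower than any detector resolution.

In conclusion, combining the boson+jet and central dijet final states raises the parton-level discovery limit for degenerate excited quarks to 51.8 TeV at the FCC and 68.7 TeV at the S$pp$C.

\end{document}
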